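# SYMMETRY AND TORSION ON SURFACES OF GENERAL TYPE WITH $p_g=0$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The starting point of this paper is the study by I. Dolgachev and C. Werner **[DW]** of the surface of Craighero and Gattazzo **[CG]**. This is a simply connected surface of general type with $p_g=0$; the proof of simple connectivity was completed in **[RTU]**. Its geometry is obtained in **[DW]** from a cyclic group of automorphisms of order four.

The classical surfaces of Campedelli, Burniat and Kulikov are also built from symmetry, as abelian covers of the plane (see **[BCP]**). Their groups are not cyclic, and none of them is simply connected. We show that this is forced: if $(\mathbb Z/p)^2$ acts faithfully, with a fixed point, on a surface of general type with $p_g=0$, then the first homology group of the surface has $p$-torsion. This follows from an inequality for the canonical class which holds on every smooth projective surface and is an equality for toric surfaces (Theorem 4.4).

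Simply connected surfaces of general type with $p_g=0$ are now known for $1\le K^2\le 6$, by work of R. Barlow **[B]**, Y. Lee and J. Park **[LP]**, H. Park, J. Park and D. Shin **[PPS]**, and Z. Szabó **[Sz]**. Our results require no classification and apply to every minimal surface of general type with $p_g=0$ and $H_1=0$. On such a surface every abelian group of automorphisms has at most two generators, and it is cyclic if it fixes a point or if $K^2$ is prime to 6. In particular, every abelian group of automorphisms of a simply connected numerical Godeaux surface is cyclic.

The proof combines the holomorphic Lefschetz formula with duality modulo $p$ on the complement of the branch locus. For $p=2$ the second step is a version of A. Beauville's count of even sets of nodes **[Be]**, which was applied to involutions in **[DMP]** and **[CCM]**. The closest topological results are those of A. Edmonds **[E]** on actions of prime order and of M. McCooey **[Mc]** on homologically trivial actions. We make no assumption about the action on homology.

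We fall short of proving that all abelian groups of automorphisms are cyclic when the surface is simply connected. The actions without a fixed point are reduced to a short list, with $p=2$ or $3$ (Theorem 5.4), but they are not excluded. Some of them occur on surfaces without $p$-torsion, so an argument using only homology modulo $p$ cannot exclude them all.

## 2. The quotients

Let $X$ be a smooth connected complex projective surface with canonical class $K$, and let $G=(\mathbb Z/p)^2$, with $p$ prime, act faithfully on $X$. Write
$$f:X\to Y=X/G$$
for the projection, and $e(\cdot)$ for the topological Euler characteristic. Let $R$ be the reduced sum of the curves which are fixed pointwise by some nontrivial element of $G$.

The stabilizer of a point can be diagonalized in local coordinates. Hence the points with nontrivial stabilizer are of three kinds.

(i) Points fixed by $G$. Here $G$ acts as $\mu_p\times\mu_p$ and $R$ is the union of the two axes. Let $n$ be the number of these points.

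(ii) The other points of $R$. Here the stabilizer is generated by a reflection of order $p$.

(iii) Points outside $R$ with stabilizer of order $p$. There are finitely many of them, in orbits of length $p$. Let $\nu$ be the number of orbits.

The surface $Y$ is smooth except for $\nu$ cyclic quotient singularities of order $p$. The curve $D=f(R)$ lies in the smooth locus, and its only singularities are $n$ nodes. Each irreducible component of $D$ has an inertia group, the subgroup of order $p$ which fixes its pre-image. The two branches at a node have different inertia groups. Thus the irreducible components of $D$ are smooth, and so are those of $R$.

Let $a$ be the number of smooth connected components of $D$, and $b$ the number of singular ones. Let $\gamma$ be the sum of the genera of the irreducible components of $D$, and $\ell$ the first Betti number of its dual graph. Note that $b\ge1$ exactly when $G$ has a fixed point.

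**Lemma 2.1.** *We have $\ell\ge b$.*

*Proof.* Let $D_j$ be an irreducible component of $D$, with inertia group $H_j$. Its reduced pre-image is a Galois cover of $D_j$ with group $G/H_j\cong\mathbb Z/p$, branched exactly at the nodes of $D$ on $D_j$. The local monodromies of an abelian cover of a compact curve add up to zero, so there cannot be exactly one branch point. Therefore, in the dual graph of a singular connected component of $D$, every vertex has valency at least two. Such a graph contains a cycle. ∎

Put
$$x=\gamma+\ell-a-b. \tag{2.1}$$
If $D$ has $c$ irreducible components, then $c-n=a+b-\ell$. So the smooth locus $D^0$ of $D$ has
$$e(D^0)=2c-2\gamma-2n=-2x .$$
Let $Y^0=Y\setminus(D\cup\operatorname{Sing}Y)$. The fibres of $f$ have $p^2$ points over $Y^0$ and $p$ points over $D^0$. Hence
$$e(X)=p^2e(Y^0)+p\nu+n-2px. \tag{2.2}$$
In the same way, the normalization of $R$ has Euler characteristic $2n-2px$. Summing over the irreducible components $C$ of $R$, we get
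$$\sum_C\bigl(g(C)-1\bigr)=px-n. \tag{2.3}$$

## 3. From fixed points to the canonical class

For a nontrivial automorphism $\sigma$ of finite order, put
$$L(\sigma)=\sum_i(-1)^i\operatorname{tr}\bigl(\sigma^*\mid H^i(X,\mathcal O_X)\bigr).$$
The holomorphic Lefschetz formula **[AS]** expresses $L(\sigma)$ as a sum over the components of the fixed locus. An isolated fixed point with cotangent eigenvalues $\zeta,\zeta'$ contributes
$$\frac1{(1-\zeta)(1-\zeta')},$$
and a fixed curve $C$ with conormal eigenvalue $\zeta$ contributes
$$\frac{1-g(C)}{1-\zeta}+\frac{C^2}{|1-\zeta|^2}.$$

**Lemma 3.1.** *The contributions to $\sum_{1\ne\sigma\in G}L(\sigma)$ are as follows.*

(a) *A point fixed by $G$ contributes $(p-1)^2/4$ as an isolated fixed point.*

(b) *An irreducible component $C$ of $R$ contributes*
$$\frac{p-1}{2}\bigl(1-g(C)\bigr)+\frac{p^2-1}{12}\,C^2 .$$

(c) *A point of kind* (iii) *contributes a real number which is at most $(p^2-1)/12$, with equality if $p=2$.*

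*Proof.* Summing over the nontrivial $p$-th roots of unity, we have
$$\sum_\zeta\frac1{1-\zeta}=\frac{p-1}2,\qquad \sum_\zeta\frac1{|1-\zeta|^2}=\frac{p^2-1}{12}.$$
This gives (b). A point fixed by $G$ is an isolated fixed point of the elements $(\zeta,\zeta')$ with $\zeta,\zeta'\ne1$, which gives (a).

In case (c) the contribution is $\sum_\zeta(1-\zeta)^{-1}(1-\zeta^k)^{-1}$ for some $k$ prime to $p$. This sum is invariant under complex conjugation, and the Cauchy–Schwarz inequality bounds it by $(p^2-1)/12$. For $p=2$ it equals $1/4$. ∎

Put
$$\delta=\frac{12p^2}{p^2-1}\bigl(\chi(\mathcal O_X)-\chi(\mathcal O_Y)\bigr),\qquad \alpha=\frac{2p(2p-1)}{p+1}.$$
Since $p^2-\alpha=p(p-1)(p-2)/(p+1)$, we have
$$0<\alpha\le p^2. \tag{3.1}$$

**Proposition 3.2.** *We have*
$$K^2+K\cdot R\le\delta-p^2e(Y^0)+\alpha x,$$
*with equality if $p=2$.*

*Proof.* The cohomology of $\mathcal O_Y$ is the invariant part of that of $\mathcal O_X$, so
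$$\sum_{\sigma\ne1}L(\sigma)=p^2\chi(\mathcal O_Y)-\chi(\mathcal O_X).$$
Apply Lemma 3.1, substitute $C^2=2g(C)-2-K\cdot C$, and multiply by $12/(p^2-1)$. Using (2.3), we obtain
$$
\begin{aligned}
\frac{12\bigl(p^2\chi(\mathcal O_Y)-\chi(\mathcal O_X)\bigr)}{p^2-1}
&\le p\nu+\frac{3(p-1)}{p+1}\,n+\frac{2p-4}{p+1}(px-n)-K\cdot R\\
&=p\nu+n+\frac{2p(p-2)}{p+1}\,x-K\cdot R .
\end{aligned}
$$
Equality holds for $p=2$. By (2.2) and Noether's formula,
$$p\nu+n=12\chi(\mathcal O_X)-K^2-p^2e(Y^0)+2px .$$
Substituting this gives the assertion. ∎

## 4. The first homology group

It remains to bound $e(Y^0)$ from below. In this section all homology groups and Betti numbers are taken with coefficients in $\mathbb F_p$. Put
$$r=\dim H_1(X,\mathbb F_p).$$

Assume that $G$ does not act freely. Remove from $Y$ an open regular neighbourhood of $D\cup\operatorname{Sing}Y$. What remains is a compact connected oriented 4-manifold $U$, homotopy equivalent to $Y^0$. Its boundary $M$ is nonempty and has $a+b+\nu$ connected components.

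**Lemma 4.1.** *We have $b_1(U)\le r+2$.*

*Proof.* Let $X^0=f^{-1}(Y^0)$. This is a connected unramified Galois cover of $Y^0$, so there is an exact sequence
$$H_1(X^0)\to H_1(Y^0)\to G\to0 .$$
The map $H_1(X^0)\to H_1(X)$ is surjective, and its kernel is spanned by meridians of the components of $R$. Each of these maps to $p$ times a meridian of $D$, which is zero in $H_1(Y^0)$. So the first map of the sequence factors through $H_1(X)$ and has rank at most $r$. ∎

**Lemma 4.2.** *We have $b_1(M)-b_0(M)\ge2\gamma+\ell+b$.*

*Proof.* The link of a singular point of $Y$ is a lens space with fundamental group $\mathbb Z/p$, so it has $b_1=1$.

Let $T$ be the closed regular neighbourhood of a connected component $D'$ of $D$. Since $H_1(T,\partial T)\cong H^3(T)=0$, we have an exact sequence
$$H_2(T,\partial T)\to H_1(\partial T)\to H_1(D')\to0 .$$
The image of the first map is spanned by the meridians of the components of $D'$. Under $H_1(\partial T)\to H_1(U)\to G$, each meridian goes to a generator of the corresponding inertia group. So the meridians span a space of dimension at least one if $D'$ is smooth, and at least two if $D'$ is singular.

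Since $b_1(D)=2\gamma+\ell$, we get
$$b_1(M)\ge\nu+2\gamma+\ell+a+2b .$$
Now subtract $b_0(M)=a+b+\nu$. ∎

**Proposition 4.3.** *We have $e(Y^0)\ge2\gamma+\ell+b-2-2r$.*

*Proof.* Consider the exact sequence
$$H_2(U,M)\to H_1(M)\to H_1(U)\to H_1(U,M)\to H_0(M)\to H_0(U)\to0 .$$
By Lefschetz duality, $H_2(U,M)$ and $H_1(U,M)$ have dimensions $b_2(U)$ and $b_3(U)$. Hence
$$b_2(U)-b_3(U)\ge b_1(M)-b_0(M)-b_1(U)+1 .$$
Since $b_4(U)=0$, it follows that
$$e(U)\ge2-2b_1(U)+b_1(M)-b_0(M).$$
Apply Lemmas 4.1 and 4.2. ∎

**Theorem 4.4.** *Let $G=(\mathbb Z/p)^2$ act faithfully, with a fixed point, on a smooth connected complex projective surface $X$. Then*
$$K^2+K\cdot R\ \le\ \frac{12p^2}{p^2-1}\bigl(\chi(\mathcal O_X)-\chi(\mathcal O_{X/G})\bigr)+2p^2\dim H_1(X,\mathbb F_p).$$

*Proof.* Put $y=\gamma+\ell-b$. Then $x\le y$ by (2.1), and $y\ge0$ by Lemma 2.1. So (3.1) gives
$$\alpha x\le\alpha y\le p^2y .$$
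Since $G$ has a fixed point, $b\ge1$, and Proposition 4.3 gives
$$e(Y^0)\ge y+(\gamma+2b-2)-2r\ge y-2r .$$
Thus $-p^2e(Y^0)+\alpha x\le2p^2r$, and the theorem follows from Proposition 3.2. ∎

**Corollary 4.5.** *In the situation of Theorem 4.4, suppose that $X$ is minimal of general type and $H_1(X,\mathbb F_p)=0$. Then $G$ acts nontrivially on $H^0(X,K)$.*

*Proof.* The hypothesis implies $q(X)=0$. If $G$ acted trivially on $H^0(X,K)$, the right side of the inequality would vanish. The left side is positive, since $K$ is nef and $K^2>0$. ∎

## 5. Surfaces with $p_g=0$

In this section $X$ is a minimal surface of general type with $p_g=0$. Then $q=0$, the group $H_1(X,\mathbb Z)$ is finite, and $e(X)=12-K^2$. Every automorphism $\sigma$ has $L(\sigma)=1$, and so has a fixed point. For an action of $(\mathbb Z/p)^2$ we have $\delta=0$.

**Theorem 5.1.** *If $(\mathbb Z/p)^2$ acts faithfully on $X$ with a fixed point, then*
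$$\dim H_1(X,\mathbb F_p)\ge\frac{K^2+K\cdot R}{2p^2}>0 .$$
*In particular $H_1(X,\mathbb Z)$ has $p$-torsion and $X$ is not simply connected.*

*Proof.* This is Theorem 4.4 with $\delta=0$ and $K$ nef. ∎

**Corollary 5.2.** *Let $Z\to S$ be a finite abelian Galois cover, with $Z$ a normal and $S$ a smooth projective surface. Suppose that the branch curve has an ordinary node at which the two inertia groups generate a noncyclic group. If the minimal model $X$ of $Z$ is of general type with $p_g=0$, then $H_1(X,\mathbb Z)\ne0$.*

*Proof.* Let $A$ be the group generated by the two inertia groups. At a point over the node, $Z$ is analytically a toric singularity on which $A$ acts as a subgroup of the torus. The minimal resolution of $Z$ is toric over this point, so it has a point fixed by $A$. Its contraction to $X$ is equivariant, because the minimal model is unique. Now $A$ contains $(\mathbb Z/p)^2$ for some $p$, and Theorem 5.1 applies. ∎

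We turn to actions without a fixed point. The next lemma is a case of the divisibility of Chern numbers for such actions, which goes back to Conner and Floyd **[CF]**. We include a proof.

**Lemma 5.3.** *If $(\mathbb Z/p)^2$ acts faithfully on $X$ without a fixed point, then $p$ divides $K^2$ and $e(X)$. Hence $p=2$ or $3$.*

*Proof.* Since $n=0$, formula (2.2) shows that $p$ divides $e(X)$.

The components $D_j$ of $D$ are disjoint. The meridian of $D_j$ is killed by the integer $D_j^2$ in the integral homology of the boundary of a tubular neighbourhood. It maps to an element of order $p$ in $G$, so $p$ divides $D_j^2$.

From $K=f^*K_Y+(p-1)R$ and $f^*D=pR$ we get
$$K^2=p^2K_Y^2+2p(p-1)K_Y\cdot D+(p-1)^2D^2 .$$
The divisors $pK_Y$ and $D$ are Cartier, so $pK_Y^2$ and $K_Y\cdot D$ are integers. Thus $p$ divides $K^2$. Finally, $K^2+e(X)=12$. ∎

**Theorem 5.4.** *Suppose that $H_1(X,\mathbb Z)$ has no $p$-torsion and that $G=(\mathbb Z/p)^2$ acts faithfully on $X$. Then $G$ has no fixed point, and one of the following cases occurs:*

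(i) *$p=2$, $R=0$, and $K^2=4$ or $8$;*

(ii) *$p=2$, $K^2=4$, and $R$ consists of two disjoint $(-2)$-curves exchanged by $G$;*

(iii) *$p=2$, $K^2=2$, and $R$ consists of two disjoint smooth rational curves of self-intersection $-3$ exchanged by $G$;*

(iv) *$p=3$, $R=0$, and $K^2=3$, $6$ or $9$.*

*Proof.* By Theorem 5.1 there is no fixed point, so $n=b=\ell=0$ and $x=\gamma-a$. By Lemma 5.3, $p$ is 2 or 3 and divides $K^2$. Proposition 4.3 gives $e(Y^0)\ge2\gamma-2$. Note that $\gamma>0$ implies $a>0$. Note also that a rational component of $D$ has $p$ disjoint copies in $R$, since $R\to D$ is unramified.

*Case 1: $p=2$.* Proposition 3.2 gives
$$0<K^2+K\cdot R=4\bigl(\gamma-a-e(Y^0)\bigr)\le8-4\gamma-4a .$$
If $a=0$, we obtain (i). Otherwise $a=1$, $\gamma=0$ and $K^2+K\cdot R=4$. Then $R=C+C'$, where $C$ and $C'$ are disjoint smooth rational curves exchanged by $G$, and $K^2+2K\cdot C=4$. The values $K\cdot C=0$ and $1$ give (ii) and (iii).

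*Case 2: $p=3$.* Since $K^2\le9$ by the Bogomolov–Miyaoka–Yau inequality, we only have to show that $R=0$. Proposition 3.2 gives
$$0<K^2+K\cdot R\le18-\tfrac{21}2\gamma-\tfrac{15}2a ,$$
so $\gamma=0$.

Suppose that an element $\sigma\ne1$ fixes a curve. Then it fixes at least three disjoint curves. All its fixed curves are smooth and rational, with $C^2\le-2$ since $K$ is nef. By Lemma 3.1, each of them contributes at most $-1/3$ to $L(\sigma)+L(\sigma^2)=2$, while each isolated fixed point contributes at most $2/3$. So $\sigma$ has at least five isolated fixed points, and $e(X^\sigma)\ge5+6=11$.

On the other hand, the topological Lefschetz formula gives
$$e(X^\sigma)=2+\operatorname{tr}\bigl(\sigma^*\mid H^2(X,\mathbb Q)\bigr)\le e(X)=12-K^2\le9 .$$
This contradiction proves (iv). ∎

**Theorem 5.5.** *Suppose that $H_1(X,\mathbb Z)=0$, and let $A$ be an abelian subgroup of the finite group $\operatorname{Aut}X$. Then $A$ has at most two generators. It is cyclic if it has a fixed point, if its order is prime to $6$, or if $K^2\in\{1,5,7\}$.*

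*Proof.* A noncyclic finite abelian group contains $(\mathbb Z/p)^2$ for some $p$. So the last assertion follows from Theorem 5.4. For the first, we must exclude an action of $B=(\mathbb Z/p)^3$ with $p=2$ or $3$. By Theorem 5.1, all stabilizers in $B$ have order at most $p$.

Let $p=3$. Every orbit has length divisible by 9, so 9 divides $e(X)$. By Theorem 5.4 no nontrivial element fixes a curve. Hence $K^2=27K_{X/B}^2$, and $3K_{X/B}$ is Cartier. So 9 also divides $K^2$, which contradicts $K^2+e(X)=12$.

Let $p=2$. Suppose that an involution $\sigma\in B$ fixes a curve. By Theorem 5.4 it fixes exactly two curves, and both are rational. One of them is then preserved by a subgroup of order four containing $\sigma$. This subgroup acts on the curve through a group of order at most two, so it has a fixed point, which is impossible.

Thus $X/B$ has only nodes, and $K^2=8K_{X/B}^2$ is divisible by 8. So $K^2=8$ and $\operatorname{Pic}X=H^2(X,\mathbb Z)$ is a unimodular lattice of rank two. Each involution has exactly four fixed points, since $L(\sigma)=1$. By the topological Lefschetz formula it has trace two on this lattice, so it acts trivially.

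Let $L_1,L_2$ be a basis of $\operatorname{Pic}X$. The lifts of the elements of $B$ to $L_i$ form a central extension of $B$ by $\mathbb C^*$. Its commutator is a linear form on the three-dimensional $\mathbb F_2$-vector space $\Lambda^2B$. The two forms vanish on a common nonzero element, which can be written as $u\wedge v$. Over $G=\langle u,v\rangle$ both extensions are abelian, and therefore split.

So $L_1$ and $L_2$ are pull-backs of Weil divisors on the nodal surface $X/G$. Intersection numbers there lie in $\frac12\mathbb Z$, and $f$ has degree four. Hence all the numbers $L_i\cdot L_j$ are even, which contradicts unimodularity. ∎

For a single involution, Smith's inequality takes the place of Proposition 4.3. We record what it says about double planes.

**Proposition 5.6.** *Suppose that $H_1(X,\mathbb Z)$ has odd order and that $X$ has an involution $\sigma$. Then $K^2\ne7$. If $X/\sigma$ is rational, then $K^2\le4$.*

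*Proof.* Let $F$ be the union of the curves fixed by $\sigma$, with $s$ components of total genus $g$. Since $L(\sigma)=1$, there are $K\cdot F+4$ isolated fixed points.

By Smith theory **[Br]**, the total Betti number modulo 2 of the fixed locus is at most that of $X$, and has the same parity. For $X$ it equals $12-K^2$. Therefore
$$K^2+K\cdot F+2s+2g\le8,\qquad K^2\equiv K\cdot F\pmod 2 .$$
If $K^2=7$, then $K\cdot F\ge1$ and $s\ge1$, which is impossible.

Let $K^2\ge5$, and let $W$ be the minimal resolution of $X/\sigma$. Either $F=0$, or $s=1$, $g=0$ and $K\cdot F\le1$. In both cases
$$2K_W^2=(K-F)^2=K^2-3K\cdot F-2s+2g\ge0 .$$
Moreover $K\cdot(K-F)>0$, so $-K_W$ is not effective. Riemann–Roch gives $h^0(2K_W)\ge1+K_W^2>0$, and $W$ is not rational. ∎

## 6. Comparison with known surfaces

**Remark 6.1.** Let $X$ be a smooth projective toric surface and $G$ the $p$-torsion subgroup of the torus. Then $R$ is the toric boundary, $R\sim-K$, and both sides of the inequality in Theorem 4.4 vanish.

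**Remark 6.2.** A Burniat surface with $K^2=6$ and ample canonical class is a $(\mathbb Z/2)^2$-cover of the del Pezzo surface of degree six, with $R$ numerically equivalent to $3K$. Theorem 5.1 gives $\dim H_1(X,\mathbb F_2)\ge3$, while the true value is 6. So the estimate detects the torsion but need not determine it.

**Remark 6.3.** The fixed point cannot be omitted from Theorem 5.1. Szabó constructs a surface with $p_g=0$, $K^2=8$ and $H_1=(\mathbb Z/5)^2\oplus\mathbb Z/7$ on which $\mathbb Z/4\times\mathbb Z/2$ acts (**[Sz]**, Theorem 1.1). There is also a fake projective plane with $H_1=\mathbb Z/7$ on which $(\mathbb Z/3)^2$ acts (see **[Sz]**, Section 6.10). These belong to cases (i) and (iv) of Theorem 5.4.

**Remark 6.4.** Nontrivial cyclic groups do occur in the situation of Theorem 5.5. The Craighero–Gattazzo surface has an automorphism of order four. Szabó's simply connected surfaces with $K^2=5$ and $6$ are constructed as cyclic covers of degrees five and six. The double plane model of **[DW]** shows that a rational quotient does occur in Proposition 5.6 when $K^2=1$.
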